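# Efficient plug-in estimation with undersmoothed tree boosting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boosted trees are a standard tool for estimating nuisance functions, but it has not been known whether a boosted fit can be substituted directly into a functional to give root-$n$ inference. We show that it can, for least squares boosting with an exact search over bounded trees, any shrinkage factor $\nu\le 1/3$, and regression functions of bounded sectional variation. First, for every number of iterations between $n^{2/(3-2\nu)}$ and $n^{1-\zeta}$, where $\zeta>0$ is arbitrarily small, a single fit gives efficient estimators of all linear functionals with a representer of bounded variation. Second, this property fails with $o(\sqrt n)$ iterations. Third, outcome regression and inverse probability weighted estimators built from boosted fits attain the efficiency bound for the average treatment effect. No refitting, bias correction or sample splitting is used, and the covariate distribution is arbitrary.

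## 1. Introduction

Gradient boosting (Friedman, 2001; Chen and Guestrin, 2016) is a common choice for the regressions that enter a causal analysis. Weighting by a boosted propensity score, for example, has been routine since McCaffrey, Ridgeway and Morral (2004). The theory of boosting has concentrated on prediction (Bühlmann and Yu, 2003; Zhang and Yu, 2005). Prediction bounds do not justify confidence intervals, because a plug-in estimator can inherit the bias of the fit.

For several other regression methods this bias can be removed by fitting more closely than prediction requires. Examples are series estimators (Newey, 1994; Hirano, Imbens and Ridder, 2003; Han and Ding, 2026) and the highly adaptive lasso (van der Laan, Benkeser and Cai, 2023; Ertefaie, Hejazi and van der Laan, 2023). Bickel and Ritov (2003) studied when one fit can be efficient for many functionals at once. These arguments use normal equations or optimality conditions. An early-stopped boosting fit minimizes no objective and satisfies neither. Twicing kernels (Newey, Hsieh and Robins, 2004) are a boosted method with small plug-in bias, but their base learner is linear and is not selected from the data.

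The existing guarantees for boosted trees therefore add a step to the algorithm. Qiu, Luedtke and Carone (2021) follow the initial fit with a series regression. Double machine learning adds a bias correction and asks for a rate faster than $n^{-1/4}$ (Chernozhukov et al., 2018). Schuler, Li and van der Laan (2022) obtain such a rate under bounded sectional variation by refitting the trees with the lasso. Ki and Guntuboyina (2026) obtain it for least squares over the function class associated with XGBoost, and leave the behaviour of the algorithm itself open.

We study the boosting iterates themselves. Our contributions are the following.

- We prove that, over a polynomially wide range of iteration counts, one fit is efficient simultaneously for all linear functionals with a representer of bounded variation (Theorem 4.2). We also prove that at least of order $\sqrt n$ iterations are needed (Theorem 4.3).
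- We prove that boosted outcome regression and boosted inverse probability weighting are efficient for the average treatment effect, with uniformly valid confidence intervals (Theorem 4.4).
- To obtain these results, we bound the error, the variation and the largest score of every iterate (Theorem 4.1). The error bound is faster than $n^{-1/4}$ at a suitable number of iterations.

We know of no published efficiency theorem for an uncorrected boosted tree estimator. Our results concern squared error loss, an exact search over trees, and trees that are either sign-valued or have a leaf penalty proportional to $n$. They do not cover the recursive CART heuristic beyond depth one, and they do not show that boosting is minimax for prediction.

## 2. Preliminaries

### 2.1 Notation and formulation

Let $(X_i,Y_i)$, $i\le n$, be independent draws from a law $P$ on $\mathbb R^d\times[-1,1]$, and let $\mu(x)=E(Y\mid X=x)$. We write $P_n$ for the empirical measure, $\langle u,v\rangle=P_n(uv)$, $\|u\|_n^2=P_nu^2$ and $\|u\|^2=Pu^2$. Integrals of a fitted function treat that function as fixed. All functions are Borel measurable.

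Fix a depth $k\ge1$. A *cell* is an intersection of at most $k$ sets of the form $\{x_j\le t\}$ or $\{x_j>t\}$. Cells are the possible leaves of trees of depth at most $k$, and they include $\mathbb R^d$. The *variation* $V(f)$ is the smallest $v$ such that, on every finite set of points, $f$ agrees with a finite sum $\sum_l c_l1_{S_l}$ over cells with $\sum_l|c_l|\le v$.

A càdlàg function on $[0,1]^d$ of finite sectional variation is a mixture of orthant indicators, with total mass equal to its sectional variation norm (Gill, van der Laan and Wellner, 1995). So when $k\ge d$, that norm bounds $V$. For general $k$, $V$ is finite on the depth-$k$ class of Ki and Guntuboyina (2026).

Define $W(f)$ in the same way as $V(f)$, allowing all products of intervals in place of cells. Such products are closed under intersection, so

$$
\sup|f|\le W(f)\le V(f),\qquad W(fg)\le W(f)W(g).
$$

We put $\omega_n=(\log n)^{2d}/\sqrt n$.

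### 2.2 Least squares boosting

Let $\mathcal G=-\mathcal G$ be a class of base learners, which may depend on the sample, and let $\nu$ be the shrinkage factor. Start from $\hat\mu_0=0$. Given the residual $R_j=Y-\hat\mu_j$, set

$$
g_j\in\arg\max_{g\in\mathcal G}\langle R_j,g\rangle,\qquad
\lambda_j=\langle R_j,g_j\rangle,\qquad
\hat\mu_{j+1}=\hat\mu_j+\nu\lambda_jg_j. \tag{1}
$$

Ties are broken by any measurable rule. We have three choices of $\mathcal G$ in mind.

1. **Sign-valued trees.** Take all trees of depth at most $k$ with values $\pm1$. Then $\lambda_jg_j$ is the least squares fit of $R_j$ by a multiple of one such tree.

2. **Trees with penalized leaves.** Fix $\kappa>0$. Take all functions $\sum_Sc_S1_S$, summed over the leaves of a tree of depth at most $k$, with $\sum_Sc_S^2(P_n1_S+\kappa)\le1$. By the Cauchy–Schwarz inequality, (1) selects the tree that maximizes $\sum_S\langle R_j,1_S\rangle^2/(P_n1_S+\kappa)$. It adds $\nu\langle R_j,1_S\rangle/(P_n1_S+\kappa)$ on leaf $S$. These are the gain and leaf values of XGBoost with ridge parameter $\kappa n$.

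3. **Single cells.** Take $\mathcal G=\{\pm1_S:S\text{ a cell}\}$.

## 3. Plug-in estimation with undersmoothed boosting

### 3.1 The challenge

Consider $\int\mu\,dP^*$ for a known measure $P^*$ that has an unknown density $f$ with respect to the law of $X$. Its efficient influence function in the nonparametric model is $f(X)\{Y-\mu(X)\}$. The error of the plug-in estimator satisfies

$$
P\{f(\hat\mu_m-\mu)\}-P_n\{f(Y-\mu)\}
=-P_n\{f(Y-\hat\mu_m)\}-(P_n-P)\{f(\hat\mu_m-\mu)\}. \tag{2}
$$

The first term on the right is a score, and it is small only after many iterations. The second is an empirical process term. It becomes harder to control as the iterations continue, because nothing in (1) bounds the variation of the fit.

### 3.2 The intuition

The step size $\lambda_m$ is the largest score over the base learners. It therefore bounds the score for every $f$ of bounded variation. Removing plug-in bias through approximately solved score equations is the technique used for the highly adaptive lasso by Ertefaie, Hejazi and van der Laan (2023) and Ertefaie et al. (2023). Here the scores are driven down by iteration.

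Up to logarithmic factors, the second term in (2) is at most

$$
n^{-1/2}\{V(\hat\mu_m-\mu)\,\|\hat\mu_m-\mu\|\}^{1/2}.
$$

So the error must fall *faster* than the variation grows. Applying the greedy rule one step at a time does not give this, even without noise.

We gain the missing power by comparing the greedy rule at two different iterations. This device comes from the noiseless theory of matching pursuit (Konyagin and Temlyakov, 1999; Sil'nichenko, 2004; Nelson and Temlyakov, 2013; see also Klusowski and Siegel, 2023). We extend it to noisy data. To control $\lambda_m$ at every iteration, we view (1) as subgradient descent on $R\mapsto\frac12\max_g\langle R,g\rangle^2$ and adapt the suffix averaging argument of Shamir and Zhang (2013).

### 3.3 The estimators

For treatment effects we observe $(X,A,Y)$ with $A\in\{0,1\}$. Put

$$
\mu_a(x)=E(Y\mid X=x,A=a),\qquad \pi_a(x)=P(A=a\mid X=x),\qquad \psi=P(\mu_1-\mu_0).
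$$

Under consistency, unconfoundedness and positivity, $\psi$ is the average treatment effect.

Let $\hat\mu_a$ be a boosted regression of $Y$ on $X$ within arm $a$. Let $\hat\pi_a$ be a boosted regression of $1\{A=a\}$ on $X$ in the whole sample. Set $\tilde\pi_a=\max(\hat\pi_a,c_0/2)$, where $c_0$ is the positivity bound in Assumption 4 below. We study

$$
\hat\psi_{\rm OR}=P_n(\hat\mu_1-\hat\mu_0),\qquad
\hat\psi_{\rm IPW}=P_n\Big\{\frac{AY}{\tilde\pi_1}-\frac{(1-A)Y}{\tilde\pi_0}\Big\}.
$$

The efficiency bound is $\sigma^2=\operatorname{var}(D)$ (Hahn, 1998), where

$$
D=\mu_1-\mu_0+\frac{A(Y-\mu_1)}{\pi_1}-\frac{(1-A)(Y-\mu_0)}{\pi_0}.
$$

Let $\hat D$ be obtained by substituting $\hat\mu_a$ and $\tilde\pi_a$, and let $\hat\sigma^2$ be its sample variance.

### 3.4 The number of iterations

Fix a small $\zeta>0$ and define

$$
\mathcal M_n=\{m\in\mathbb N:\ n^{2/(3-2\nu)}\le m\le n^{1-\zeta}\}.
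$$

For $\nu=0.1$ the lower limit is $n^{5/7}$. Our bounds hold simultaneously over this range. Any data-driven choice within it is therefore allowed, including validation restricted to $\mathcal M_n$.

## 4. Theoretical results

**Assumption 1 (Base learners).** The maximum in (1) is attained, and there is a constant $K\ge1$ such that:

- (a) each $g\in\mathcal G$ has $\|g\|_n\le1$ and is a finite combination of cell indicators whose absolute coefficients sum to at most $K$;
- (b) $1_S/K$ belongs to the convex hull of $\mathcal G$ for every cell $S$.

The three classes of Section 2.2 satisfy this assumption with $K=2^k$, $K=\max\{(2^k/\kappa)^{1/2},(1+\kappa)^{1/2}\}$ and $K=1$, respectively.

**Assumption 2 (Shrinkage).** We have $0<\nu\le1/3$.

Under Assumption 2 we can fix $\gamma>1$ and $z\in(0,1)$ such that

$$
\{1-(2-\nu)z+\gamma z^2\}(1+z)^{2\gamma}<1. \tag{3}
$$

Put $\beta=\gamma/(1+\gamma)$. The essential fact is that $\beta>1/2$. The left side of (3) increases with $\nu$, and it is below $0.997$ for each of the following choices.

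| Shrinkage | $\gamma$ | $z$ | $\beta$ |
|---|---|---|---|
| $\nu\le1/3$ | $1.03$ | $2/3$ | $103/203$ |
| $\nu\le0.1$ | $5/4$ | $0.55$ | $5/9$ |
| $\nu\le0.01$ | $4/3$ | $0.55$ | $4/7$ |

**Assumption 3 (Regression function).** We have $V(\mu)\le B$.

No condition is placed on the law of $X$. Below, $n$ is sufficiently large, and constants depend only on $d,K,B,\nu,\gamma,z,\zeta$ and $c_0$. In particular, all bounds are uniform in $P$. Define

$$
r_m^2=m^{-\beta}+\omega_n^2m^{1/2}.
$$

**Theorem 4.1.** *Under Assumptions 1–3, with probability at least $1-Cn^{-3}$, the following hold for all $1\le m\le\omega_n^{-2}$:*

$$
\|\hat\mu_m-\mu\|_n+\|\hat\mu_m-\mu\|\le Cr_m,\qquad
V(\hat\mu_m-\mu)\le C\sqrt m\,r_m,
$$

$$
\sup_{V(f)\le1}|P_n\{f(Y-\hat\mu_m)\}|\le Cm^{(\nu-1)/2}r_m.
$$

Taking $m\asymp n^{2/(1+2\beta)}$ gives the $L^2$ rate $n^{-\beta/(1+2\beta)}$ up to logarithms. This is faster than $n^{-1/4}$ for every $\nu\le1/3$. It is $n^{-5/19}$ for $\nu=0.1$ and $n^{-4/15}$ for $\nu=0.01$.

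**Theorem 4.2.** *Under Assumptions 1–3 there is $\eta>0$ such that, with probability at least $1-Cn^{-3}$,*

$$
\max_{m\in\mathcal M_n}\ \sup_{V(f)\le1}
\big|P\{f(\hat\mu_m-\mu)\}-P_n\{f(Y-\mu)\}\big|\le Cn^{-1/2-\eta}.
$$

Thus $\int\hat\mu_m\,dP^*$ is asymptotically linear with the efficient influence function whenever the density $f$ has bounded variation. The fit uses neither $f$ nor $P^*$, so the same fit serves every such functional.

**Theorem 4.3.** *Suppose Assumptions 1 and 2 hold and $m=o(\sqrt n)$. There are laws $P^{(n)}$, with regression functions satisfying $V(\mu)\le4$, and functions $f_n$ with $V(f_n)\le1$, such that under $P^{(n)}$*

$$
\sqrt n\,\big[P^{(n)}\{f_n(\hat\mu_m-\mu)\}-P_n\{f_n(Y-\mu)\}\big]\to-\tfrac14
\quad\text{in probability}.
$$

A polynomial number of iterations is therefore necessary for the conclusion of Theorem 4.2.

**Assumption 4 (Treatment model).** For $a=0,1$, we have $\pi_a\ge c_0>0$, and each of $\mu_a$, $1/\pi_a$, $\pi_a$ and $\mu_a/\pi_a$ has variation at most $B$.

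**Theorem 4.4.** *Suppose Assumptions 1, 2 and 4 hold, and each fit uses a number of iterations in $\mathcal M_n$, possibly chosen from the data. There is $\eta>0$ such that the following hold.*

*(a) With probability at least $1-Cn^{-3}$, $|\hat\psi_{\rm OR}-P_nD|\le Cn^{-1/2-\eta}$.*

*(b) If the propensity fits also use at least $n^{1/(2\beta)+\zeta}$ iterations, the same bound holds for $\hat\psi_{\rm IPW}$.*

*(c) For either estimator under its conditions, $\sqrt n(\hat\psi-\psi)/\hat\sigma$ converges in law to $N(0,1)$. The convergence is uniform over laws for which $\sigma$ is bounded below by a positive constant.*

**Remark 1.** Part (a) uses only the variation bounds on $\mu_a$ and $1/\pi_a$. Part (b) uses only those on $\pi_a$ and $\mu_a/\pi_a$. With $\nu=0.1$ and $\zeta<1/25$, the single choice $m=\lceil n^{18/19}\rceil$ meets every condition and gives the rate $n^{-5/19}$ up to logarithms.

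## 5. Concluding remarks

### 5.1 The range of iterations

Theorems 4.2 and 4.3 place the exponent of the smallest sufficient number of iterations between $1/2$ and $2/(3-2\nu)$. We have not determined it exactly. Nor do we claim that the upper limit of $\mathcal M_n$ is necessary.

### 5.2 Other versions of boosting

Lemma A.4 uses the symmetry of the inner product, so it does not extend directly to logistic loss. Trees with unpenalized leaves can have variation of order $\sqrt n$ at unit empirical norm, which violates Assumption 1. Both cases need a further argument.

### 5.3 Optimal prediction

The minimax rate under bounded sectional variation is $n^{-1/3}$ up to logarithms (Fang, Guntuboyina and Sen, 2021). Theorem 4.1 falls short of it, so the minimax question of Ki and Guntuboyina (2026) is not settled here. Efficiency does not require that rate.

## Appendix A. Auxiliary lemmas

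The first two lemmas concern the design. The last two are deterministic.

**Lemma A.1 (Multiplier bound).** *Fix $x_1,\dots,x_n\in\mathbb R^d$. Let $\xi_i$ be independent, with mean zero and $|\xi_i|\le M$. With probability at least $1-n^{-3}$, every $u$ with $W(u)<\infty$ satisfies*

$$
\Big|\frac1n\sum_i\xi_iu(x_i)\Big|\le CM\omega_n\{W(u)\|u\|_n\}^{1/2}.
$$

**Lemma A.2 (Empirical and population quantities).** *With probability at least $1-Cn^{-3}$, every function $u$ of $X$ with $W(u)<\infty$ satisfies*

$$
\|u\|\le C\{\|u\|_n+\omega_nW(u)\},\qquad \|u\|_n\le C\{\|u\|+\omega_nW(u)\},
$$

$$
|(P_n-P)u|\le C\omega_n\big[W(u)\{\|u\|+\omega_nW(u)\}\big]^{1/2}.
$$

**Lemma A.3 (Scores at the last iteration).** *Under Assumptions 1 and 2, for $0\le i\le m$,*

$$
(1-\nu)\sum_{l=i}^m\lambda_l^2\le(m-i+1)\lambda_i^2. \tag{4}
$$

*If also $m\ge1$, then*

$$
\lambda_m^2\le\frac{2m^\nu}{m-i+1}\sum_{l=i}^m\lambda_l^2. \tag{5}
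$$

**Lemma A.4 (The boosting path).** *Suppose Assumptions 1–3 hold and put $\varepsilon=Y-\mu$. Suppose that, for some $\omega>0$ and all $u$ of finite variation,*

$$
|\langle\varepsilon,u\rangle|\le\omega\{V(u)\|u\|_n\}^{1/2}.
$$

*Define $r_m$ with $\omega$ in place of $\omega_n$. Then, for every $m\ge1$,*

$$
\|\hat\mu_m-\mu\|_n\le Cr_m,\qquad
V(\hat\mu_m-\mu)\le C\sqrt m\,r_m,\qquad
\lambda_m\le Cm^{(\nu-1)/2}r_m.
$$

## Appendix B. Proofs of the lemmas

### B.1 A dyadic representation

We use the standard dyadic decomposition of boxes, applied to ranks. Given $N$ points, rank them in each coordinate, breaking ties arbitrarily. Put $J=\lceil\log_2N\rceil$ and $L=(J+1)^d$.

A *dyadic box* is a nonempty set of indices whose ranks lie in a product of dyadic intervals. There are $L$ shapes, one for each vector of dyadic levels. The boxes of a given shape partition the indices. We count boxes of different shapes as distinct. There are then at most $NL$ boxes, and each index belongs to exactly $L$ of them.

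An interval of ranks is a disjoint union of at most $2(J+1)$ dyadic intervals. Hence, on the $N$ points, every $u$ with $W(u)<\infty$ can be written as

$$
u=\sum_Qc_Q1_Q,\qquad \sum_Q|c_Q|\le2^dL\,W(u). \tag{6}
$$

### B.2 Proof of Lemma A.1

We project out the large boxes, in the manner of the lasso analysis of Dalalyan, Hebiri and Lederer (2017). Take $N=n$ and write $|\cdot|$ for the Euclidean norm of a vector.

For $s\in\{1/2,1,2,\dots,2^J\}$, let $\Pi_s$ be the orthogonal projection onto the span of the indicators of boxes with more than $s$ points. Its rank is at most $Ln/s$.

Apply Hoeffding's inequality to each vector of an orthonormal basis of each of these spaces, and to each vector $(I-\Pi_s)1_Q$. The number of vectors is polynomial in $n$. So, with probability at least $1-n^{-3}$, for all $s$ and all $Q$ with at most $s$ points,

$$
|\Pi_s\xi|\le CM\sqrt{(Ln/s)\log n},\qquad
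|\xi^\top(I-\Pi_s)1_Q|\le CM\sqrt{s\log n}.
$$

Write $\xi^\top u=(\Pi_s\xi)^\top u+\xi^\top(I-\Pi_s)u$ and use (6). Large boxes contribute nothing to the second term. Therefore

$$
\frac{|\xi^\top u|}n\le CM\sqrt{\log n}\,
\Big\{\sqrt{L/s}\,\|u\|_n+\frac{2^dL\,W(u)\sqrt s}{n}\,1\{s\ge1\}\Big\}.
$$

We may assume $\|u\|_n>0$. Put $t=n\|u\|_n/W(u)\le n$. If $t\ge1$, choose $s$ with $s\le t<2s$. Otherwise choose $s=1/2$. In both cases the expression in braces is at most $CL\{W(u)\|u\|_n/n\}^{1/2}$. Finally, $L\sqrt{\log n}\le C(\log n)^{2d}$. ∎

### B.3 Proof of Lemma A.2

Let $X_1',\dots,X_n'$ be an independent copy of the covariates, with empirical measure $P_n'$ and norm $\|\cdot\|_{n'}$. Generate both samples by drawing independent pairs $(x_i^+,x_i^-)$ and letting independent fair signs $\xi_i$ decide which member of each pair is $X_i$. Condition on the pairs, and build the dyadic boxes on all $2n$ points.

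**Comparison of the two samples.** We use a ridge leverage argument (Alaoui and Mahoney, 2015) and the matrix Chernoff bound (Tropp, 2012, Theorem 1.1), in the following form. Suppose independent positive semidefinite $p\times p$ matrices have norms at most $\theta$ and expectations summing to $I$. Then their sum is at least $I/2$, except with probability at most $p\,e^{-1/(8\theta)}$.

Let $\phi_i$ be the vector of box indicators at the $i$th member of the original sample, so that $|\phi_i|^2=L$. Put

$$
\Sigma=\sum_i\phi_i\phi_i^\top,\qquad H=E\Sigma+\rho I,\qquad \rho=8L\log(2Ln^4).
$$

Apply the bound to the matrices $H^{-1/2}\phi_i\phi_i^\top H^{-1/2}$, together with the deterministic matrix $\rho H^{-1}$ split into $\lceil\rho/L\rceil$ equal parts. Here $\theta=L/\rho$ and $p\le2nL$. We obtain $\Sigma+\rho I\succeq H/2$ with probability at least $1-n^{-3}$.

For the coefficient vector $c$ in (6), we have $c^\top\Sigma c=n\|u\|_n^2$ and $c^\top(E\Sigma)c=n(\|u\|_n^2+\|u\|_{n'}^2)/2$. Hence

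$$
\|u\|_{n'}^2\le3\|u\|_n^2+4\rho|c|^2/n\le3\|u\|_n^2+C\omega_n^2W(u)^2. \tag{7}
$$

The same holds with the two samples exchanged.

Next, $(P_n-P_n')u=n^{-1}\sum_i\xi_i\{u(x_i^+)-u(x_i^-)\}$. Two applications of Lemma A.1 give

$$
|(P_n-P_n')u|\le C\omega_n\{W(u)(\|u\|_n+\|u\|_{n'})\}^{1/2}. \tag{8}
$$

Let $\Omega$ be the event that (7), its exchanged version and (8) hold for all $u$. It has probability at least $1-4n^{-3}$.

**Removal of the second sample.** By Markov's inequality, the conditional probability of $\Omega$ given the original sample is at least $3/4$, except on a set of probability at most $16n^{-3}$. Fix an original sample outside that set, and fix any $u$.

By Chebyshev's inequality, with probability at least $7/9$ over the second sample,

$$
|(P_n'-P)u|\le\frac{3\|u\|}{\sqrt n},\qquad
\big|\|u\|_{n'}^2-\|u\|^2\big|\le\frac{3W(u)\|u\|}{\sqrt n}.
$$

The second inequality implies $|\|u\|_{n'}-\|u\||\le3W(u)/\sqrt n$. Since $3/4+7/9>1$, some second sample satisfies these inequalities and those defining $\Omega$. Combining them, and using $\|u\|\le W(u)$, proves the lemma. ∎

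### B.4 Proof of Lemma A.3

For $l\ge i$ we have $\langle R_i,g_l\rangle\le\lambda_i$. Since $2\lambda_l(\lambda_l-\lambda_i)\ge\lambda_l^2-\lambda_i^2$,

$$
\|R_{l+1}-R_i\|_n^2\le\|R_l-R_i\|_n^2-\nu(\lambda_l^2-\lambda_i^2)+\nu^2\lambda_l^2.
$$

Summing over $l=i,\dots,m$ gives (4).

Let $T_i$ be the average of $\lambda_i^2,\dots,\lambda_m^2$. By (4), $\lambda_i^2\ge(1-\nu)T_i$. So, for $i<m$,

$$
T_{i+1}=\frac{(m-i+1)T_i-\lambda_i^2}{m-i}\le\Big(1+\frac\nu{m-i}\Big)T_i.
$$

Iterating gives $\lambda_m^2=T_m\le\exp\{\nu(1+\log m)\}T_i\le2m^\nu T_i$, which is (5). ∎

### B.5 Proof of Lemma A.4

By (3) and continuity, there is $\delta\in(0,1/2]$ such that

$$
\{1-(2-\nu)(1-\delta)t+\gamma t^2\}(1+t)^{2\gamma}\le1
\qquad\text{for }z\le t\le z+\delta. \tag{9}
$$

Put $b_0=\max(KB,1/\delta)$ and define

$$
b_j=b_0+\nu\sum_{l<j}\lambda_l,\qquad h_j=\mu-\hat\mu_j,\qquad
e_j=\|R_j\|_n^2-\|\varepsilon\|_n^2=\|h_j\|_n^2+2\langle\varepsilon,h_j\rangle.
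$$

By Assumption 1, $V(h_j)\le Kb_j$, and on the sample $h_j$ lies in $b_j$ times the convex hull of $\mathcal G$. The update (1) gives

$$
e_j-e_{j+1}\ge(2-\nu)\nu\lambda_j^2=(2-\nu)\lambda_j(b_{j+1}-b_j). \tag{10}
$$

In particular $e_j$ is nonincreasing, $e_0\le1$, and $0\le\lambda_j\le\|Y\|_n\le1$.

**Step 1. The noise level.** Let $N_j=(K\omega^2b_j)^{2/3}$. By hypothesis and Young's inequality,

$$
|\langle\varepsilon,h_j\rangle|\le N_j^{3/4}\|h_j\|_n^{1/2}\le\tfrac14\|h_j\|_n^2+\tfrac34N_j.
$$

It follows that

$$
\|h_j\|_n^2\le2e_j+3N_j,\qquad e_j\ge-\tfrac32N_j. \tag{11}
$$

Choose $\Lambda\ge6$ with $3^{1/4}(2/\Lambda)^{3/4}\le\delta$. Call an index $i$ *early* if $e_i>\Lambda N_i$. Since $e_j$ is nonincreasing and $N_j$ is nondecreasing, the early indices form an initial segment.

Suppose $i$ is early, $l\ge i$ and $b_l\le2b_i$. Then $N_l\le2e_i/\Lambda$, and (11) gives $\|h_l\|_n^2\le3e_i$. Hence

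$$
|\langle\varepsilon,h_l\rangle|\le\delta e_i. \tag{12}
$$

**Step 2. Comparing two iterations.** For $l\ge i$, the relations $R_j=\varepsilon+h_j$ and $h_l=h_i-(\hat\mu_l-\hat\mu_i)$ give the identity

$$
\langle R_l,h_i\rangle+\langle R_i,\hat\mu_l-\hat\mu_i\rangle=e_i-\langle\varepsilon,h_l\rangle.
$$

By the greedy rule, the two terms on the left are at most $\lambda_lb_i$ and $\lambda_i(b_l-b_i)$. With (12), we obtain

$$
\lambda_lb_i+\lambda_i(b_l-b_i)\ge(1-\delta)e_i
\qquad(i\text{ early},\ l\ge i,\ b_l\le2b_i). \tag{13}
$$

**Step 3. The error falls faster than the variation grows.** Put $\Psi_j=b_j^{2\gamma}e_j$. We claim that

$$
\Psi_m\le4^\gamma b_0^{2\gamma}\qquad\text{for every early }m. \tag{14}
$$

Let $\varrho=2\gamma/(2-\nu)$. Starting from $i=0$, we move through indices $i<m$ without increasing $\Psi$. There are two cases.

*Case 1: $\lambda_i\ge\varrho e_i/b_i$.* Put $t=b_{i+1}/b_i-1$. By (10),

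$$
e_{i+1}\le e_i(1-2\gamma t)\le e_i(1+t)^{-2\gamma}.
$$

Thus $\Psi_{i+1}\le\Psi_i$, and we move to $i+1$.

*Case 2: $\lambda_i<\varrho e_i/b_i$.* Put $t_l=b_l/b_i-1$. If $t_m<z$, then $\Psi_m\le4^\gamma\Psi_i$, and we stop.

Otherwise let $j\le m$ be the first index with $t_j\ge z$. Each increment of $t_l$ is at most $1/b_0\le\delta$, so $t_j\le z+\delta$. For $i\le l<j$, inequality (13) gives

$$
\lambda_l\ge(e_i/b_i)(1-\delta-\varrho t_l).
$$

Insert this into (10). A left Riemann sum of a decreasing function is at least its integral, so

$$
e_j\le e_i\Big\{1-(2-\nu)\int_0^{t_j}(1-\delta-\varrho t)\,dt\Big\}
=e_i\{1-(2-\nu)(1-\delta)t_j+\gamma t_j^2\}.
$$

By (9), $\Psi_j\le\Psi_i$, and we move to $j$.

The procedure either stops or reaches $m$. Since $\Psi_0\le b_0^{2\gamma}$, this proves (14).

**Step 4. Bounds in terms of the iteration count.** Let $i$ be early. Taking $l=i$ in (13) gives $\lambda_i\ge e_i/(2b_i)$, and (14) gives $b_i^2\le Ce_i^{-1/\gamma}$. By (10), for a constant $c>0$,

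$$
e_i-e_{i+1}\ge c\,e_i^{2+1/\gamma}=c\,e_i^{1+1/\beta}.
$$

If $i+1$ is also early, convexity of $x\mapsto x^{-1/\beta}$ yields $e_{i+1}^{-1/\beta}\ge e_i^{-1/\beta}+c/\beta$. Thus $e_i\le Ci^{-\beta}$ for early $i\ge1$. For all $i\ge1$ we therefore have

$$
e_i\le Ci^{-\beta}+\Lambda N_i. \tag{15}
$$

Now let $1\le i\le j\le\min(2i,m)$. The Cauchy–Schwarz inequality, (10), (11) and (15) give

$$
(b_j-b_i)^2\le i(e_i-e_j)\le Ci(i^{-\beta}+N_m).
$$

Sum the square roots over $i=1,2,4,\dots$, using $b_1\le b_0+1$ and $\beta<1$. This gives

$$
b_m\le Cm^{(1-\beta)/2}+Cm^{1/2}\omega^{2/3}b_m^{1/3}.
$$

By Young's inequality,

$$
b_m\le C\{m^{(1-\beta)/2}+\omega m^{3/4}\}\le C\sqrt m\,r_m.
$$

Since $\omega^2\sqrt m\le r_m^2$, it follows that $N_m\le Cr_m^2$. Then (11) and (15) give

$$
\|h_m\|_n^2+|e_m|\le Cr_m^2. \tag{16}
$$

This proves the first two assertions.

**Step 5. The score.** Take $i=\lceil m/2\rceil$. By (10) and (16),

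$$
\nu\sum_{l=i}^m\lambda_l^2\le e_i-e_{m+1}\le C(r_i^2+r_{m+1}^2)\le Cr_m^2.
$$

Inequality (5) now gives $\lambda_m^2\le Cm^{\nu-1}r_m^2$. ∎

## Appendix C. Proofs of the theorems

### C.1 Proof of Theorem 4.1: Error, variation and scores

Given the covariates, the errors $\varepsilon_i$ are independent, centred and bounded by $2$. Since $W\le V$, Lemma A.1 shows that the hypothesis of Lemma A.4 holds with $\omega=C\omega_n$, with probability at least $1-n^{-3}$. This gives the bounds on the empirical error and the variation.

Assumption 1(b) gives $|\langle R_m,f\rangle|\le KV(f)\lambda_m$, and the score bound follows.

For $m\le\omega_n^{-2}$ we have $\omega_nV(\hat\mu_m-\mu)\le Cr_m$. Lemma A.2 then gives the bound in $L^2(P)$. ∎

### C.2 Proof of Theorem 4.2: Simultaneous efficiency

Work on the events of Theorem 4.1 and Lemma A.2. Let $V(f)\le1$ and $u=f(\hat\mu_m-\mu)$. Then

$$
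W(u)\le C\sqrt m\,r_m,\qquad \|u\|+\omega_nW(u)\le Cr_m.
$$

So the second term on the right of (2) is at most $C\Delta_m$ in absolute value, where

$$
\Delta_m=\omega_nm^{1/4}r_m=\omega_n\big(m^{1/2-\beta}+\omega_n^2m\big)^{1/2}.
$$

The first term is at most $Cm^{(\nu-1)/2}r_m$. For $m\in\mathcal M_n$,

$$
m^{(\nu-1)/2}=m^{1/4}\,m^{-(3-2\nu)/4}\le m^{1/4}n^{-1/2},
$$

so this term is also at most $C\Delta_m$.

Finally, $n^{2/3}\le m\le n^{1-\zeta}$. Hence $\Delta_m\le Cn^{-1/2-\eta}$ for any fixed $0<\eta<\min\{(\beta-1/2)/3,\ \zeta/2\}$. ∎

### C.3 Proof of Theorem 4.3: Too few iterations

Let $X$ be uniform on $[0,1]^d$ and let $q=\lceil n^{1/4}\rceil$. Let $\mu$ depend only on $x_1$ and take the values $1/q$ and $-1/q$ alternately on $2q$ equal intervals. Let $Y=\mu(X)\pm1/2$ with an independent fair sign, and take $f_n=\mu/4$. Write $P$ for this law. Then

$$
V(\mu)\le4,\qquad P\mu^2=q^{-2},\qquad |P(\mu1_S)|\le q^{-2}\ \text{ for every cell }S.
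$$

Cells form a VC class. The maximal inequality for such classes (van der Vaart and Wellner, 1996, Theorem 2.14.1) gives $E\sup_S|(P_n-P)(Y1_S)|\le Cn^{-1/2}$. By Assumption 1(a), $\lambda_0=O_p(n^{-1/2})$.

Inequality (4) with $i=0$ and the Cauchy–Schwarz inequality give

$$
\sum_{l<m}\lambda_l\le\frac{m\lambda_0}{\sqrt{1-\nu}}=o_p(1).
$$

Thus $\hat\mu_m$ is a combination of cell indicators whose absolute coefficients sum to $o_p(1)$, and so $P(\mu\hat\mu_m)=o_p(q^{-2})$. Also $P_n\{\mu(Y-\mu)\}=O_p(q^{-1}n^{-1/2})=o_p(q^{-2})$.

The bracketed expression in the theorem therefore equals $-q^{-2}\{1+o_p(1)\}/4$. Since $\sqrt n\,q^{-2}\to1$, the result follows. ∎

### C.4 Proof of Theorem 4.4: The average treatment effect

Put $I_a=1\{A=a\}$ and $D_a=\mu_a+I_a(Y-\mu_a)/\pi_a$, so that $D=D_1-D_0$. We treat one arm at a time. All bounds below hold with probability at least $1-Cn^{-3}$, simultaneously over the permitted iteration counts.

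**(a)** Let $p_a=P(A=a)$, let $n_a$ be the size of arm $a$, and let $P_a$ be the law given $A=a$. By Hoeffding's inequality,

$$
|np_a/n_a-1|+|P_n\{I_a(Y-\mu_a)/\pi_a\}|\le C\sqrt{\log n/n}. \tag{17}
$$

Given the treatment labels, arm $a$ is an independent sample from $P_a$. For large $n$, the set $\mathcal M_n$ lies in the range for sample size $n_a$ with $\zeta/2$ in place of $\zeta$.

The covariate law under $P$ has density $f=p_a/\pi_a$ with respect to that under $P_a$, and $V(f)\le B$. Put $h=\hat\mu_a-\mu_a$. Theorem 4.2 gives

$$
Ph=P_a(fh)=\frac{np_a}{n_a}\,P_n\Big\{\frac{I_a(Y-\mu_a)}{\pi_a}\Big\}+O(n^{-1/2-\eta}).
$$

By (17), replacing $np_a/n_a$ by $1$ costs $O(\log n/n)$.

Theorem 4.1 and positivity give $\|h\|\le Cr_m$ and $W(h)\le C\sqrt m\,r_m$. Lemma A.2, applied to the whole sample, then yields

$$
|(P_n-P)h|\le C\Delta_m,\qquad \|h\|_n\le Cr_m. \tag{18}
$$

Therefore $P_n\hat\mu_a=P_nD_a+O(n^{-1/2-\eta})$.

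**(b)** We use the expansion behind the efficiency of weighting by an estimated propensity score (Hirano, Imbens and Ridder, 2003; Ertefaie, Hejazi and van der Laan, 2023). Now put $h=\pi_a-\hat\pi_a$. At every point,

$$
\Big|\frac1{\tilde\pi_a}-\frac1{\pi_a}-\frac h{\pi_a^2}\Big|\le\frac{10h^2}{c_0^3}. \tag{19}
$$

Indeed, without truncation the left side equals $h^2/(\pi_a^2\hat\pi_a)$. With truncation we have $h>c_0/2$, and the left side is at most $2/c_0+h/c_0^2$.

Let $\xi=I_aY/\pi_a^2-\mu_a/\pi_a$. This variable is bounded and has mean zero given $X$. Substituting $h=(I_a-\hat\pi_a)-(I_a-\pi_a)$ and using (19), we obtain

$$
P_n\frac{I_aY}{\tilde\pi_a}
=P_nD_a+P_n\Big\{\frac{\mu_a}{\pi_a}(I_a-\hat\pi_a)\Big\}+P_n(\xi h)+O(\|h\|_n^2).
$$

Apply Theorem 4.1 with response $I_a$. The score term is $O(\Delta_m)$, because $V(\mu_a/\pi_a)\le B$. The term $P_n(\xi h)$ is $O(\Delta_m)$ by Lemma A.1, which is uniform over functions and so applies to the data-dependent $h$. For $n^{1/(2\beta)+\zeta}\le m\le n^{1-\zeta}$,

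$$
\|h\|_n^2\le Cr_m^2\le C\{n^{-1/2-\beta\zeta}+\omega_n^2n^{(1-\zeta)/2}\}.
$$

After decreasing $\eta$ if necessary, this is $O(n^{-1/2-\eta})$.

**(c)** Since $\tilde\pi_a\ge c_0/2$ and $|\tilde\pi_a-\pi_a|\le|\hat\pi_a-\pi_a|$,

$$
\|\hat D-D\|_n\le C\sum_a\big(\|\hat\mu_a-\mu_a\|_n+\|\hat\pi_a-\pi_a\|_n\big).
$$

The right side tends to zero uniformly, by (18) and Theorem 4.1. The variable $D$ is uniformly bounded and has mean $\psi$. Hence $\hat\sigma-\sigma\to0$ in probability, uniformly in $P$. The conclusion follows from (a) or (b) and the Berry–Esseen theorem. ∎

## References

Alaoui, A. and Mahoney, M. W. (2015). Fast randomized kernel ridge regression with statistical guarantees. *NeurIPS* 28.

Bickel, P. J. and Ritov, Y. (2003). Nonparametric estimators which can be "plugged-in". *Ann. Statist.* 31.

Bühlmann, P. and Yu, B. (2003). Boosting with the $L_2$ loss: regression and classification. *J. Amer. Statist. Assoc.* 98.

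Chen, T. and Guestrin, C. (2016). XGBoost: a scalable tree boosting system. *KDD*.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* 21.

Dalalyan, A. S., Hebiri, M. and Lederer, J. (2017). On the prediction performance of the Lasso. *Bernoulli* 23.

Ertefaie, A., Duttweiler, L., Johnson, B. A. and van der Laan, M. J. (2023). Nonparametric estimation of a covariate-adjusted counterfactual treatment regimen response curve. arXiv:2309.16099.

Ertefaie, A., Hejazi, N. S. and van der Laan, M. J. (2023). Nonparametric inverse-probability-weighted estimators based on the highly adaptive lasso. *Biometrics* 79.

Fang, B., Guntuboyina, A. and Sen, B. (2021). Multivariate extensions of isotonic regression and total variation denoising via entire monotonicity and Hardy–Krause variation. *Ann. Statist.* 49.

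Friedman, J. H. (2001). Greedy function approximation: a gradient boosting machine. *Ann. Statist.* 29.

Gill, R. D., van der Laan, M. J. and Wellner, J. A. (1995). Inefficient estimators of the bivariate survival function for three models. *Ann. Inst. H. Poincaré Probab. Statist.* 31.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. *Econometrica* 66.

Han, F. and Ding, P. (2026). Imputation is all you need: double robustness, semiparametric efficiency, and automatic covariate balance for estimating the average treatment effect. arXiv:2609.38692.

Hirano, K., Imbens, G. W. and Ridder, G. (2003). Efficient estimation of average treatment effects using the estimated propensity score. *Econometrica* 71.

Ki, D. and Guntuboyina, A. (2026). What functions does XGBoost learn? arXiv:2601.05444.

Klusowski, J. M. and Siegel, J. W. (2023). Sharp convergence rates for matching pursuit. arXiv:2307.07679.

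Konyagin, S. V. and Temlyakov, V. N. (1999). Rate of convergence of pure greedy algorithm. *East J. Approx.* 5.

McCaffrey, D. F., Ridgeway, G. and Morral, A. R. (2004). Propensity score estimation with boosted regression for evaluating causal effects in observational studies. *Psychol. Methods* 9.

Nelson, J. L. and Temlyakov, V. N. (2013). Greedy expansions in Hilbert spaces. *Proc. Steklov Inst. Math.* 280.

Newey, W. K. (1994). The asymptotic variance of semiparametric estimators. *Econometrica* 62.

Newey, W. K., Hsieh, F. and Robins, J. M. (2004). Twicing kernels and a small bias property of semiparametric estimators. *Econometrica* 72.

Qiu, H., Luedtke, A. and Carone, M. (2021). Universal sieve-based strategies for efficient estimation using machine learning tools. *Bernoulli* 27.

Schuler, A., Li, Y. and van der Laan, M. (2022). Lassoed tree boosting. arXiv:2205.10697.

Shamir, O. and Zhang, T. (2013). Stochastic gradient descent for non-smooth optimization: convergence results and optimal averaging schemes. *ICML*.

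Sil'nichenko, A. V. (2004). Rate of convergence of greedy algorithms. *Math. Notes* 76.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.

van der Laan, M. J., Benkeser, D. and Cai, W. (2023). Efficient estimation of pathwise differentiable target parameters with the undersmoothed highly adaptive lasso. *Int. J. Biostat.* 19.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

Zhang, T. and Yu, B. (2005). Boosting with early stopping: convergence and consistency. *Ann. Statist.* 33.
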